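# Elementary modifications and K-stability for moduli spaces of rank two parabolic bundles

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $C$ be a smooth complex projective curve of genus $g$, with distinct marked points $p_1,\dots,p_m$, where $m\ge 1$. Let $X$ be the moduli space of semistable rank two parabolic bundles on $C$ with fixed determinant and with weights $0,\frac12$ at each $p_i$. For these weights $X$ is a Fano variety of dimension $n=3g-3+m$. It is smooth if $m$ is odd, and it has canonical Gorenstein singularities if $m$ is even.

It is a well-known problem to decide whether the Fano moduli spaces of bundles on a curve are K-stable, and so carry Kähler–Einstein metrics. Questions of Keller and of Xu and Zhuang to this effect are recalled in [5]. For bundles of rank two and odd degree with no marked points, Keller proved K-stability for a general curve, and Cheltsov and Ross [5] have recently proved it for every curve. With marked points we know of no earlier result, even for a general pointed curve, outside of low dimensions, where $X$ is a classical Fano variety such as a quartic del Pezzo surface. This paper settles the rank two parabolic case.

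**Theorem 1.** *Suppose that $2g+m\ge5$. Then $X$ is K-stable for every curve $C$ and every choice of distinct points $p_1,\dots,p_m$. In particular $X$ admits a Kähler–Einstein metric.*

If $2g+m\le 4$, then $X$ is empty, a point, $\mathbb P^1$ or $\mathbb P^1\times\mathbb P^1$, so nothing remains to be decided. For $g=0$ and $m=2r+3$, Casagrande [4] has identified $X$ with a variety of linear subspaces, the marked points being the singular members of a pencil of quadrics. Theorem 1 thus contains the following.

**Theorem 2.** *Let $r\ge1$. The Fano manifold of dimension $2r$ which parametrizes the $(r-1)$-planes on a smooth complete intersection of two quadrics in $\mathbb P^{2r+2}$ is K-stable.*

The plan of the proof is due to Cheltsov and Ross. A finite group of involutions acts on $X$, and their fixed loci are Prym varieties. The center of an invariant destabilizing valuation must contain such a variety $P$. Elementary modifications give rational curves of anticanonical degree four with both ends on the fixed locus. Twisted differential operators, used in the manner of [7], turn these curves into bounds for orders of vanishing along $P$.

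We carry out each step differently.

- The operators of [5] are built from the Hitchin connection on a family of curves. Ours come from Serre vanishing on the moduli space of Higgs bundles for the single curve $C$. This works in every genus and is not affected by the singularities of $X$.
- The Prym variety is located by a parity argument in genus at most one. In higher genus we transport a class in equivariant K-theory along a birational map, and then apply a Lefschetz calculation from [5].
- The final inequality comes from the Jordan form of a directional derivative acting on leading terms of sections. This allows the two ends of our curves to lie on different components of the fixed locus, as they do when $g\geq 1$.

We prove nothing in rank three or more. There the corresponding curves have larger degree, and the estimate is too weak.

Section 1 recalls what we need about parabolic bundles and Higgs fields, and Section 2 constructs the differential operators. Section 3 describes the fixed loci and the elementary modifications which join them. Section 4 shows that a destabilizing center contains a fixed component. The estimate is proved in Section 5, and Theorem 1 is deduced in Section 6. An appendix completes the construction of the operators for six small values of $(g,m)$.

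## Notation, conventions, and preliminaries.

We work over $\mathbb C$ and assume throughout that $m\ge1$ and $2g+m\ge5$. Put $L=-K_X$, $V_k=H^0(X,L^k)$ and $d_k=\dim V_k$.

For a divisorial valuation $v$ over $X$, let $A(v)$ be its log discrepancy, and let
$$S(v)=\lim_{k\to\infty}\frac1{kd_k}\sum_{i=1}^{d_k}v(s_i),$$
where $s_1,\dots,s_{d_k}$ is a basis of $V_k$ adapted to the filtration defined by $v$. The limit exists by [1]. Recall that any two filtrations of a finite-dimensional vector space have a common adapted basis.

A K-polystable Fano variety with finite automorphism group is K-stable. It then has a Kähler–Einstein metric, in the weak sense if it is singular. See [9] and the references there.

**Lemma 0.1.** *Let a finite group $G$ act on $X$, and suppose that $X$ is not K-polystable. Then there are a $G$-invariant divisorial valuation $v$ with $S(v)\ge A(v)$ and a $G$-invariant effective $\mathbb Q$-Cartier $\mathbb Q$-divisor $\Delta$ such that:*

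(i) *the subscheme $Z$ defined by the multiplier ideal $\mathcal J=\mathcal J(X,\Delta)$ has the center of $v$ as its support;*

(ii) *$H^i(X,\mathcal J)=0$ for all $i$.*

*Proof.* By the equivariant valuative criterion ([16], [9]; compare [5, §§1.1, 2.2]), there is a $G$-invariant special divisorial valuation $v$ with $S(v)\geq A(v)$. Here special means that $v$ is the only log canonical place of a log canonical pair $(X,\Delta)$ with $\Delta\sim_{\mathbb Q}tL$ and $0<t<1$. This property survives averaging $\Delta$ over $G$, which gives (i). Nadel vanishing gives (ii) for $i>0$, and $H^0(\mathcal J)=0$ because $Z\ne\emptyset$. ∎

We also need the degree of a family of elementary modifications. Let $E^+$ be a rank two bundle on $C$ and let $c\in C$. Identify $\mathbb P^1$ with the space of one-dimensional quotients of the fiber $E_c^+$, and define a bundle $\mathcal E$ on $C\times\mathbb P^1$ by
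$$0\to\mathcal E\to \mathrm{pr}_1^*E^+\to\mathcal O_{\{c\}\times\mathbb P^1}(1)\to0.$$

**Lemma 0.2.** *The line bundle $(\det R\,\mathrm{pr}_{2*}\operatorname{ad}\mathcal E)^{-1}$ has degree $4$.*

*Proof.* Write $p_1(\operatorname{ad}V)=c_1(V)^2-4c_2(V)$. If $V$ is the kernel of a surjection from a rank two bundle $V_0$ onto a line bundle $Q$ on a divisor $D$, then by [8, Lemma 0.1]
$$p_1(\operatorname{ad}V)-p_1(\operatorname{ad}V_0)=2c_1(V_0)\cdot[D]+[D]^2-4i_*c_1(Q),$$
where $i$ is the inclusion of $D$. In our case only the last term is nonzero, so $\operatorname{ch}_2(\operatorname{ad}\mathcal E)=p_1(\operatorname{ad}\mathcal E)=-4$. Now apply the Grothendieck–Riemann–Roch theorem. ∎

## 1. Review of parabolic bundles and Higgs fields.

Fix a line bundle $\Lambda$ on $C$. A *parabolic bundle* is a rank two bundle $E$ with $\det E\cong\Lambda$, together with lines $\ell_i\subset E_{p_i}$. For a line subbundle $F\subset E$, put
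$$I(F)=\{i: F_{p_i}=\ell_i\},\qquad \delta(F)=2\deg F-\deg E+\#I(F)-\frac m2 .$$
Then $E$ is stable (resp. semistable) if $\delta(F)<0$ (resp. $\delta(F)\le0$) for all $F$.

The elementary modification of $E$ at $p_i$ is the kernel $E'$ of $E\to E_{p_i}/\ell_i$, with the new line $\ker(E'_{p_i}\to E_{p_i})$. It preserves the numbers $\delta(F)$, and it changes $I(F)$ by adding or deleting $i$. We may therefore assume that $\deg\Lambda=1$.

Let $\mathfrak g_E$ be the sheaf of trace free endomorphisms of $E$ which preserve the $\ell_i$. Thus $\chi(\mathfrak g_E)=-n$. Put
$$\kappa=g-1+\frac m2 .$$

The following facts are standard [11], [13]. The moduli space $X$ is a normal projective variety. Its stable locus $X^s$ is smooth, with tangent space $H^1(\mathfrak g_E)$ at $E$. The anticanonical class $L$ is the parabolic theta class of level four for our weights, and so is ample. Strictly semistable points occur only for $m$ even. By Luna's slice theorem, $X$ is étale locally at such a point the product of $\mathbb C^g$ with the cone over the Segre variety $\mathbb P^{\kappa-1}\times\mathbb P^{\kappa-1}$. In particular $X$ has canonical Gorenstein singularities, and $V_k=H^0(X^s,L^k)$.

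A *Higgs field* on $E$ is a section $\Phi$ of $\mathfrak g_E^\vee\otimes K_C$. Using the trace form, we view it as a trace free map $E\to E\otimes K_C(\sum p_i)$ whose residue at $p_i$ is nilpotent and kills $\ell_i$. Perturb the weights slightly so that they are generic, and let $\mathfrak M$ be the moduli space of stable pairs $(E,\Phi)$ for the perturbed weights. We use the following properties [15], [2], [10].

(a) $\mathfrak M$ is smooth and quasiprojective of pure dimension $2n$, and it contains $T^*X^s$ as an open subset.

(b) The Hitchin map $\det\colon\mathfrak M\to H^0(K_C^2(\sum p_i))$ is projective. Its general fiber is a torsor under the Prym variety of a ramified double cover of $C$, and so is connected.

Since the perturbation is small, a pair in $\mathfrak M$ has $\delta(F)\le0$ for every $\Phi$-invariant subbundle $F$.

**Lemma 1.1.** *The complement of $T^*X^s$ in $\mathfrak M$ has codimension at least $\kappa$. Thus its codimension is at least two, and is at least three if $2g+m\ge7$.*

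*Proof.* Let $(E,\Phi)$ lie in the complement, and choose $F$ with $\delta=\delta(F)\ge0$ maximal. By boundedness, only finitely many values of $\deg F$ and $I(F)$ occur.

Let $\mathfrak p\subset\mathfrak g_E$ be the subsheaf preserving $F$, and let $\mathfrak n\subset\mathfrak p$ be its nilpotent part. The line bundles $\mathfrak n$, $\mathfrak p/\mathfrak n=\mathcal O_C$ and $\mathfrak g_E/\mathfrak p$ have degrees $\delta-m/2$, $0$ and $-\delta-m/2$. Hence
$$H^0(\mathfrak g_E)=H^0(\mathfrak p),\qquad-\chi(\mathfrak p)=n-\kappa-\delta.$$

Suppose that $\delta>0$. The first order deformations of $(E,F,\Phi)$ are given by $\mathbb H^1$ of the complex
$$[\Phi,\cdot\,]\colon\mathfrak p\to\mathfrak g_E^\vee\otimes K_C.$$
Both $\mathbb H^0$ and the dual of $\mathbb H^2$ consist of sections $\psi\in H^0(\mathfrak g_E)=H^0(\mathfrak p)$ such that $[\Phi,\psi]$ lies generically in $\mathfrak n$. In a rational frame adapted to $F$, write
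$$\Phi=\begin{pmatrix}*&*\\ \gamma&*\end{pmatrix},\qquad\psi=\begin{pmatrix}t&u\\0&-t\end{pmatrix}.$$
Here $\gamma\ne0$, since $F$ is not $\Phi$-invariant. The first column of $[\Phi,\psi]$ has entries $-u\gamma$ and $2t\gamma$, so $\psi=0$. Hence $\dim\mathbb H^1=n+(n-\kappa-\delta)\le 2n-\kappa$.

Suppose that $\delta=0$. Then $H^0(\mathfrak n)=0$. So $h^0(\mathfrak g_E)\le1$, with equality only if $E$ splits as a parabolic bundle.

If $h^0(\mathfrak g_E)=0$, the pairs $(E,F)$ depend on at most $n-\kappa$ parameters and $\Phi$ depends on $n$. If $E$ splits, it depends on $g$ parameters, and $\Phi$ depends on $n+1$ parameters modulo an action of $\mathbb C^*$ with finite stabilizers. This locus has codimension at least $n-g=2g-3+m\ge\kappa$. ∎

**Corollary 1.2.** *The group $\operatorname{Aut}X$ is finite.*

*Proof.* A vector field on $X^s$ is a function on $T^*X^s$ which is odd under $\Phi\mapsto-\Phi$. It extends to $\mathfrak M$ by (1.1). By (b) it is constant on a general fiber of the Hitchin map. This fiber is preserved by $\Phi\mapsto-\Phi$, so the function is zero. Thus the linear algebraic group $\operatorname{Aut}X$ has trivial Lie algebra. ∎

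## 2. Differential operators with a bounded twist.

The symbol of order $j$ of a differential operator $L^k\to L^{k+k_0}$ is a section of $\operatorname{Sym}^jT_X\otimes L^{k_0}$. After trivializing the fiber of $L$ at $x\in X^s$, we regard its value at $x$ as a homogeneous polynomial of degree $j$ on $T_x^*X$.

**Proposition 2.1.** *Let $x_1,\dots,x_r$ be distinct points of $X^s$. Let $H_i\subset T^*_{x_i}X$ be linear subspaces such that $\det\Phi\ne0$ for every nonzero $\Phi\in H_i$. Then there is an integer $k_0>0$ with the following property. For all $k,j\ge0$ and all homogeneous polynomials $\sigma_i$ of degree $j$ on $H_i$, there is a differential operator $L^k\to L^{k+k_0}$ on $X^s$, of order at most $j$, whose symbol of order $j$ restricts to $\sigma_i$ on each $H_i$.*

*Proof.* The Hitchin map is homogeneous on $H_i$ and vanishes only at the origin, so it is finite on $H_i$. It follows that $H=\coprod H_i$ is closed in $\mathfrak M$.

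Since $\mathfrak M$ is projective over an affine space, Serre vanishing gives an ample line bundle $\mathcal A$ on $\mathfrak M$ such that $H^1(\mathfrak M,\mathcal A)=0$ and $H^0(\mathfrak M,\mathcal A)\to H^0(H,\mathcal A)$ is surjective. The restriction of $\mathcal A$ to the vector bundle $T^*X^s$ is the pullback of a line bundle $\mathcal A_0$ on $X^s$. Thus
$$H^q(T^*X^s,\mathcal A)=\bigoplus_{i\ge0}H^q(X^s,\operatorname{Sym}^iT_X\otimes\mathcal A_0).$$
Taking $q=0$, we see that the $\sigma_i$ are the restrictions of one section $\sigma$ of $\operatorname{Sym}^jT_X\otimes\mathcal A_0$.

We claim that $\sigma$ is the symbol of an operator $L^k\to L^k\otimes\mathcal A_0$. Suppose first that $2g+m\ge7$. By (1.1),
$$H^1(T^*X^s,\mathcal A)=H^1(\mathfrak M,\mathcal A)=0.$$
The sheaf of operators $L^k\to L^k\otimes\mathcal A_0$ of order at most $j-1$ has a filtration with quotients $\operatorname{Sym}^iT_X\otimes\mathcal A_0$. Its $H^1$ on $X^s$ is therefore zero, and so $\sigma$ lifts. For $2g+m=5$ or $6$, the claim is (A.1) of the appendix.

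Finally, extend $\mathcal A_0^{-1}$ to a coherent sheaf on $X$. Since $L$ is ample, for some $k_0>0$ there is a section of $L^{k_0}\otimes\mathcal A_0^{-1}$ on $X^s$ which vanishes at none of the $x_i$. Compose our operators with multiplication by this section. ∎

The essential point is that $k_0$ depends on neither $k$ nor $j$.

## 3. The fixed locus of an involution.

We begin by defining a finite group $G$ acting on $X$.

- If $g\ge1$, let $G$ be the group of line bundles of order dividing two on $C$, acting by tensor product. Put $B=0$.
- If $g=0$, let $G$ be generated by the involution which makes elementary modifications at $p_1$ and $p_2$ and then tensors by $\mathcal O(1)$. Put $B=p_1+p_2$.

In both cases $\deg B<m$.

Fix a nontrivial element $a\in G$. It determines a connected double cover $\pi\colon\tilde C\to C$ with branch divisor $B$ and covering involution $\iota$. Choose points $q_i\in\pi^{-1}(p_i)$, and write $q=(q_1,\dots,q_m)$. For a line bundle $\lambda$ on $\tilde C$ with $\det\pi_*\lambda\cong\Lambda$, let $E(\lambda,q)$ be the bundle $\pi_*\lambda$ with the lines
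$$\ell_i=\ker\bigl((\pi_*\lambda)_{p_i}\to\lambda_{q_i}\bigr).$$

**Lemma 3.1.** *Each $E(\lambda,q)$ is stable, and these are exactly the fixed points of $a$ on $X$. For a given $q$, the map $\lambda\mapsto E(\lambda,q)$ is injective.*

*Proof.* A subbundle $F\subset\pi_*\lambda$ gives a nonzero map $\pi^*F\to\lambda$ which vanishes at $q_i$ for $i\in I(F)$. Since $\deg\lambda=\deg\Lambda+\frac12\deg B$, we get
$$\delta(F)\le\tfrac12(\deg B-m)<0.$$
Thus $E(\lambda,q)$ is stable. Its $\pi_*\mathcal O_{\tilde C}$-module structure shows that it is fixed by $a$.

A strictly semistable point is represented by a sum $F_1\oplus F_2$ in which $I(F_1)$ and $I(F_2)$ are complementary. The involution $a$ changes these sets only at the points of $B$, so it cannot exchange the summands. It does not preserve a summand either: it changes the line bundle if $g\ge1$, and it changes the set $I(F_1)$ if $g=0$. Hence every fixed point $E$ is stable.

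If $g\ge1$, we obtain an isomorphism $\theta\colon E\to E\otimes a$ which preserves the $\ell_i$, has trace zero, and has scalar square. If $g=0$, we obtain a map $\theta\colon E\to E(1)$ which is an isomorphism away from $B$, preserves the $\ell_i$, and has both kernel and image equal to $\ell_i$ at $p_1$ and $p_2$. Its trace is a section of $\mathcal O(1)$ with two zeros, so it is zero.

In either case $\theta$ makes $E$ the direct image of a line bundle $\lambda$ on $\tilde C$, and the $\theta$-invariant lines $\ell_i$ have the stated form. Since $\theta$ is unique up to sign once normalized, $E$ determines $(\lambda,q)$ up to $\iota$. As $\iota q\ne q$, the last assertion follows. ∎

Let $P$ be a connected component of the fixed locus of $a$. It is smooth and lies in $X^s$.

If $g=0$, then $\tilde C\cong\mathbb P^1$ and $P$ is a point. In this case let $b\in G$ be the identity.

If $g\ge1$, choose $b\in G$ whose Weil pairing with $a$ is nontrivial. By [12], the line bundles $\lambda$ with $\det\pi_*\lambda\cong\Lambda$ form two connected components, each of dimension $g-1$. These are exchanged by tensoring with $\pi^*b$, and also by tensoring with $\mathcal O(\iota y-y)$ for $y\in\tilde C$. By (3.1), for a suitable $q$ one component maps isomorphically onto $P$ and the other onto $bP$. In particular $P\cap bP=\emptyset$.

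In all cases the codimension $c$ of $P$ in $X$ is at least two. Fix a point $x=E(\lambda,q)$ of $P$, and let $N$ be the normal space to $P$ at $x$.

**Lemma 3.2.** *Every nonzero $\Phi\in N^\vee\subset T_x^*X$ has $\det\Phi\ne0$.*

*Proof.* The conormal space is the $(-1)$-eigenspace of $a$, which acts on Higgs fields by conjugation with $\theta$. At the generic point of $\tilde C$ we have $\pi^*E=\lambda\oplus\iota^*\lambda$, and $\theta$ is a multiple of $\operatorname{diag}(1,-1)$. So $\Phi\in N^\vee$ has the form
$$\pi^*\Phi=\begin{pmatrix}0&\omega\\ \iota^*\omega&0\end{pmatrix}.$$
Its determinant $-\omega\cdot\iota^*\omega$ is nonzero unless $\omega=0$, since $\tilde C$ is irreducible. ∎

**Proposition 3.3.** *There is a holomorphic family of maps $\varphi_{u,t}\colon\mathbb P^1\to X^s$, with $u$ in a neighborhood of $x$ in $P$ and $t$ in a disk, such that:*

(i) *$\deg\varphi_{u,t}^*L=4$, $\varphi_{u,t}(0)=u$ and $\varphi_{u,t}(\infty)\in bP$;*

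(ii) *the images $e(t)\in N$ of the tangent vectors $\varphi'_{x,t}(0)$ span $N$.*

*Proof.* Let $y\in\tilde C$ lie over an unmarked point, and put $E^+=\pi_*(\lambda(\iota y))$. Consider the elementary modifications $E_\tau$ of $E^+$ at $\pi(y)$, for $\tau\in\mathbb P^1$, with the lines $\ell_i$ left unchanged.

Choose a coordinate $z$ at $\pi(y)$ and a local frame $f_1,f_2$ of $E^+$ corresponding to the sheets through $y$ and $\iota y$. Then $E_\tau$ is generated locally by $f_1+\tau f_2$ and $zf_2$ for $\tau\neq\infty$. Thus
$$E_0=E(\lambda,q),\qquad E_\infty=E(\lambda(\iota y-y),q)\in bP.$$

We claim that all of the $E_\tau$ are stable if $y$ is general. A subbundle $F\subset E_\tau$ gives a nonzero map $\pi^*F\to\lambda(\iota y)$. Write its divisor of zeros as $\sum_{i\in I(F)}q_i+R$, with $R\ge0$. Then
$$\delta(F)=1+\tfrac12(\deg B-m)-\deg R.$$
If $g\le1$, then $m-\deg B\ge3$, so $\delta(F)<0$.

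If $g\ge2$, then $\delta(F)\ge0$ forces $R=0$. In that case $\lambda(\iota y-\sum_{i\in I(F)}q_i)$ is invariant under $\iota$, which confines the class of $\iota y-y$ to a finite set. This class is a nonconstant function of $y$, since the Prym variety has positive dimension. So only finitely many $y$ are excluded, which proves the claim.

Stability is an open condition, so we may let $\lambda$ vary slightly and let $y=y(t)$ vary in a small disk. This defines $\varphi_{u,t}$. The family $E_\tau$ is constant near the marked points, so the lines $\ell_i$ do not contribute to the degree of $L=\det H^1(\mathfrak g_E)$. Hence (i) follows from (0.2).

In the frame $f_1,zf_2$ of $E_0$, the tangent vector at $\tau=0$ is represented by the principal part
$$\begin{pmatrix}0&0\\z^{-1}&0\end{pmatrix}.$$
Its residue pairing with $\Phi\in N^\vee$ is a nonzero multiple of $\omega(y)$, in the notation of (3.2). If this vanishes for all $y$ in a disk, then $\omega=0$. This proves (ii). ∎

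## 4. The center of a destabilizing valuation.

**Proposition 4.1.** *Let $G$ be as in Section 3, and let $Z$ be as in (0.1). Then $Z$ contains a component of the fixed locus of some nontrivial $a\in G$.*

The proof for $g\ge2$ uses the moduli space $X_0$ of stable rank two bundles with determinant $\Lambda$ and no parabolic structure. This is a smooth projective variety with an action of $G$. By [14], the fixed locus of each nontrivial $a\in G$ on $X_0$ is connected.

Let $\xi$ be a $G$-equivariant virtual bundle on $X_0$. The trace of $a$ on the fiber of $\xi$ at a fixed point is independent of the point, and we denote it by $r_a(\xi)$. The next lemma is the calculation of Cheltsov and Ross [5, §2.4]. We repeat it because we need it for virtual bundles, and not just for structure sheaves.

**Lemma 4.2.** *Suppose that $g\geq 2$ and that the equivariant Euler characteristic of $\xi$ is the trivial one-dimensional representation of $G$. Then $r_a(\xi)\ne0$ for some nontrivial $a\in G$.*

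*Proof.* Put $h=g-1$. Choose $a_1,a_2\in G$ with nontrivial Weil pairing, let $T$ be their orthogonal complement, and let $P_0\subset X_0$ be the fixed locus of $a_1$. We use the following classical facts ([14]; see [5, Lemmas 2.6, 2.7 and Proposition 2.9]).

- For a suitable origin, $P_0$ is an abelian variety of dimension $h$ with a principal polarization $\vartheta$.
- The group $T$ acts faithfully on $P_0$ as the group of translations by points of order dividing two, and $a_2$ acts as $-1$.
- The normal bundle $\mathcal N$ of $P_0$ satisfies $\operatorname{ch}\bigl(\bigoplus_i\bigwedge^i\mathcal N^\vee\bigr)=4^he^{-4\vartheta}$.

Let $\Gamma=T\times\langle a_2\rangle$, a group of order $2\cdot4^h$. Pulling back a symmetric theta bundle under multiplication by two gives a $\Gamma$-linearized line bundle $\Theta$ with $c_1(\Theta)=4\vartheta$. Let $\xi_\pm$ be the eigenparts of $\xi|P_0$ for $a_1$, and put $\eta=(\xi_+-\xi_-)\otimes\Theta$. The holomorphic Lefschetz formula for $a_1$ gives
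$$1=4^{-h}\chi(P_0,\eta).$$

Suppose that all of the $r_a(\xi)$ vanish. A nontrivial element of $T$ has no fixed points on $P_0$. An element $\gamma\in\Gamma-T$ has isolated fixed points, and at each of them its trace on $\eta$ is $\pm r_{a_1\gamma}(\xi)=0$. By the Lefschetz formula on $P_0$, every nontrivial element of $\Gamma$ therefore has trace zero on the virtual representation $\chi(P_0,\eta)$. Its dimension $4^h$ is then divisible by $\#\Gamma=2\cdot4^h$, which is absurd. ∎

*Proof of* (4.1). By (0.1)(ii), $\chi(\mathcal O_Z)=\chi(\mathcal O_X)=1$. Hence no involution acts freely on $Z$, for otherwise $\chi(\mathcal O_Z)$ would be twice the Euler characteristic of the quotient. If $g\le1$ the fixed components are points, and we are done.

Suppose that $g\ge2$. Let $\rho\colon Y\to X_0$ be the $(\mathbb P^1)^m$-bundle which parametrizes bundles in $X_0$ together with arbitrary lines $\ell_i$. The parabolic bundles which are stable and whose underlying bundle is also stable form a $G$-invariant dense open subset $U$ of both $X$ and $Y$. The proof of (3.1) shows that a point of $Y$ fixed by a nontrivial element of $G$ has the form $E(\lambda,q)$. Every such point therefore lies in $U$.

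Choose an equivariant log resolution $f\colon\tilde X\to X$ of $(X,\Delta)$ such that the induced map $f'\colon\tilde X\to Y$ is a morphism. Put
$$\mathcal I=\mathcal O_{\tilde X}\bigl(\lceil K_{\tilde X}-f^*(K_X+\Delta)\rceil\bigr).$$
By local vanishing, $Rf_*\mathcal I=\mathcal J$, so $\mathcal I$ has no cohomology. Consider the class
$$\zeta=[\mathcal O_Y]-[Rf'_*\mathcal I]$$
in the equivariant K-theory of the smooth variety $Y$. Its equivariant Euler characteristic is the trivial one-dimensional representation, and its restriction to $U$ is the class of $\mathcal O_{Z\cap U}$.

By (4.2), $r_a(R\rho_*\zeta)\ne0$ for some nontrivial $a$. On the fiber $(\mathbb P^1)^m$ of $\rho$ over a fixed point of $a$, there are $2^m$ fixed points $w$, and $a$ acts as $-1$ on the tangent space to the fiber at each of them. By base change and the Lefschetz formula,
$$r_a(R\rho_*\zeta)=2^{-m}\sum_w\operatorname{Tr}(a\mid\zeta_w).$$
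So one of these traces is nonzero. The trace is constant on the component $P$ of the fixed locus of $a$ on $Y$ which contains this point. It is zero at every fixed point in $U-Z$. Hence $P\subset Z$. Since $P$ is complete and contained in $U$, it is also a component of the fixed locus of $a$ on $X$. ∎

## 5. Proof of Theorem 1: an estimate for orders of vanishing.

Let $a$, $b$, $P$, $x$, $N$ and $c$ be as in Section 3. This section is devoted to the following result.

**Theorem 5.1.** *Let $v$ be a $b$-invariant divisorial valuation whose center contains $P$. Then $S(v)<A(v)$.*

The vectors $e(t)$ of (3.3) span $N$, and $c\ge2$. So we can choose $t_1,\dots,t_c$ such that the $e(t_l)$ form a basis of $N$, and such that each derivative $e'(t_l)$ is linearly independent of $e(t_l)$.

Choose algebraic local coordinates $w_1,\dots,w_{n-c},z_1,\dots,z_c$ centered at $x$, such that $P=\{z=0\}$ and the $z_l$ induce the basis dual to the $e(t_l)$. We identify $\mathbb C[z]$ with the ring of polynomials on $N$. For $e\in N$, let $\partial_e$ denote the derivative in the direction $e$. Trivialize $L$ near $x$, so that sections become power series.

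Order the exponents $\beta$ of $w$ by degree and then lexicographically. Order the monomials $w^\beta z^\alpha$ first by $|\alpha|$, then by $\beta$, and then lexicographically by $\alpha$. The *initial monomial* of a series is its smallest monomial.

Write $V_k=V_k^+\oplus V_k^-$ for the decomposition into eigenspaces of $b$. An element of $V_k^\pm$ has the same order of vanishing along $P$ as along $bP$.

Given a sign $\epsilon$ and an exponent $\beta$, we define a graded subspace $W_k^{\epsilon,\beta}\subset\mathbb C[z]$. Its part of degree $j$ consists of the homogeneous polynomials $f$ of degree $j$ for which there is an $s\in V_k^\epsilon$ with
$$s=w^\beta f(z)+\sum_{\beta'>\beta}w^{\beta'}f_{\beta'}(z)+(\text{terms of degree}>j\text{ in }z),\tag{$*$}$$
the $f_{\beta'}$ being homogeneous of degree $j$. These spaces are the graded pieces of a filtration of $V_k$, so
$$\sum_{\epsilon,\beta}\dim W_k^{\epsilon,\beta}=d_k.$$

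If $f\ne0$ in $(*)$, then $j=O(k)$. Moreover $s$ induces a nonzero section of $(kL-jE_P)|E_P$, where $E_P$ is the exceptional divisor of the blowup of $P$, and $|\beta|$ is the order of this section along the fiber over $x$. Multiplicities are bounded by degrees, so $|\beta|=O(k)$. Thus only $O(k^{n-c})$ of the spaces $W_k^{\epsilon,\beta}$ are nonzero.

**Lemma 5.2.** *There is an integer $k_0$ such that $\sigma(\partial)W_k^{\epsilon,\beta}\subset W_{k+k_0}^{\epsilon,\beta}$ for all $k,\epsilon,\beta$ and for every differential operator $\sigma(\partial)$ on $N$ with constant coefficients.*

*Proof.* We may assume that $\sigma$ is homogeneous, of degree $i$. By (3.2), we can apply (2.1) to the conormal space at $x$, and also to the conormal space at $bx$ if $b$ is not the identity. This gives an operator $D\colon L^k\to L^{k+k_0}$ of order at most $i$, whose symbol is $\sigma$ on the first space and zero on the second. If $b$ is not the identity, replace $D$ by $D+bDb^{-1}$. Then $D$ maps $V_k^\epsilon$ to $V_{k+k_0}^\epsilon$, and its symbol on $N^\vee$ is still $\sigma$.

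The operator $D$ lowers the degree in $z$ by at most $i$. The part of $D$ which lowers it by exactly $i$ has the form $\sum_{|\alpha|=i}h_\alpha(w)\partial_z^\alpha$, and its value at $w=0$ is $\sigma(\partial)$. So if $s$ is as in $(*)$, then $Ds$ has an expansion of the same kind, with $f$ replaced by $\sigma(\partial)f$. ∎

**Lemma 5.3.** *If $f\in W_k^{\epsilon,\beta}$ is homogeneous of degree $j>2k$, then $f(e(t))=0$ for all $t$.*

*Proof.* Let $s$ be as in $(*)$. Then $\varphi_{u,t}^*s$ is a section of $\mathcal O_{\mathbb P^1}(4k)$ which vanishes to order at least $j$ at both $0$ and $\infty$. It is therefore zero.

Let $w$ be the coordinate of $u$, and let $e(w,t)$ be the normal part of $\varphi_{u,t}'(0)$. The Taylor coefficient of order $j$ of $\varphi_{u,t}^*s$ at $0$ is
$$w^\beta f(e(w,t))+\sum_{\beta'>\beta}w^{\beta'}f_{\beta'}(e(w,t)).$$
This vanishes identically in $w$, and the coefficient of $w^\beta$ in it is $f(e(t))$. ∎

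Let $\overline W{}_k^{\epsilon,\beta}$ be the span of all derivatives, of all orders $\geq 0$, of the elements of $W_k^{\epsilon,\beta}$. Put
$$\mathbf W_k=\bigoplus_{\epsilon,\beta}\overline W{}_k^{\epsilon,\beta},\qquad M=2(k+k_0).$$
The operators $\partial_e$ act on $\mathbf W_k$. By (5.2), $\overline W{}_k^{\epsilon,\beta}\subset W_{k+k_0}^{\epsilon,\beta}$, and hence $\dim\mathbf W_k\le d_{k+k_0}$.

**Lemma 5.4.** *For every $t$ and every integer $r$ with $0\le r\le M$, the operators*
$$\partial_{e(t)}^{M+1}\qquad\text{and}\qquad\partial_{e(t)}^{M-r}\,\partial_{e'(t)}^{2r+1}$$
*are zero on $\mathbf W_k$.*

*Proof.* Each summand of $\mathbf W_k$ is graded and closed under differentiation. So it suffices to test an operator of order $d$ on the homogeneous elements $f$ of degree $d$.

If $d=M+1$, then $\partial_{e(t)}^{M+1}f=(M+1)!\,f(e(t))$, and this is zero by (5.3).

Now let $d=M+r+1$. By the first assertion, $f$ has degree at most $M$ along every line parallel to $e(t)$. As $f$ is homogeneous, it has multiplicity at least $r+1$ at the point $e(t)$, for every $t$. Since $e(t)+\tau e'(t)=e(t+\tau)+O(\tau^2)$, it follows that
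$$f\bigl(e(t)+\tau e'(t)\bigr)=O(\tau^{2r+2}).$$
The coefficient of $\tau^{2r+1}$ on the left is a nonzero constant times $\partial_{e(t)}^{M-r}\partial_{e'(t)}^{2r+1}f$. ∎

The first relation bounds the size of the Jordan blocks of $\partial_{e(t)}$. The second will show that a positive proportion of them fall well short of this bound. For $1\le l\le c$, let $\rho_l(i)$ be the rank of $(\partial/\partial z_l)^i$ on $\mathbf W_k$.

**Lemma 5.5.** *There is a constant $\gamma<1$ such that $\sum_{i\ge1}\rho_l(i)\le\gamma\, kd_k$ for all $l$ and all sufficiently large $k$.*

*Proof.* Put $e=e(t_l)$ and $e'=e'(t_l)$, so that $\partial/\partial z_l=\partial_e$. Complete $e,e'$ to a basis of $N$ by $c-2$ of the vectors $e(t_1),\dots,e(t_c)$.

Let $0\le r<M$. By (5.4), a polynomial in the image of $\partial_e^{M-r}$ is killed by $\partial_e^{r+1}$, by $\partial_{e'}^{2r+1}$, and by the $(M+1)$-st powers of the derivatives along the other basis vectors. Such polynomials form a space of dimension $(r+1)(2r+1)(M+1)^{c-2}$. Since $\mathbf W_k$ has $O(k^{n-c})$ nonzero summands,
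$$\rho_l(M-r)\le C_1(r+1)^2k^{n-2},$$
with $C_1$ independent of $k$ and $r$.

The ranks of the powers of an endomorphism form a nonincreasing convex sequence, and $\rho_l(M+1)=0$. Therefore
$$\sum_{i\ge1}\rho_l(i)\le\frac{M-r}2\,\rho_l(0)+M\rho_l(M-r).$$

Take $r=\lfloor\varepsilon k\rfloor$ with $0<\varepsilon<1$. We have $\rho_l(0)\le d_{k+k_0}$, and $d_k$ is asymptotic to a positive multiple of $k^n$. Thus
$$\limsup_{k\to\infty}\frac1{kd_k}\sum_{i\ge1}\rho_l(i)\le1-\frac\varepsilon2+C_2\varepsilon^2,$$
with $C_2$ independent of $\varepsilon$. The right side is less than $1$ if $\varepsilon$ is small. ∎

*Proof of* (5.1). In each of $V_k^+$ and $V_k^-$, choose a basis adapted both to $v$ and to the filtration by initial monomials. Since $v$ is $b$-invariant, the union $s_1,\dots,s_{d_k}$ of these bases is adapted to $v$. Let $w^{\beta(\nu)}z^{\alpha(\nu)}$ be the initial monomial of $s_\nu$, and let $f_\nu\in\mathbf W_k$ be its leading polynomial as in $(*)$.

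Within each summand of $\mathbf W_k$, the $f_\nu$ have distinct initial monomials $z^{\alpha(\nu)}$. If $\alpha_l(\nu)\ge i$, then $(\partial/\partial z_l)^if_\nu$ has initial monomial $z^{\alpha(\nu)}/z_l^i$. These derivatives are therefore linearly independent, and so
$$\#\{\nu:\alpha_l(\nu)\ge i\}\le\rho_l(i).$$
Let $s=s_1\cdots s_{d_k}$, and let $w^\beta z^\alpha$ be its initial monomial. Summing over $i\geq 1$ and using (5.5), we find that for large $k$
$$\alpha_l\le\gamma\, kd_k\qquad(1\le l\le c).$$

Choose positive integer weights for the coordinates such that $w^\beta z^\alpha$ is the only monomial of $s$ of least weight. This is possible because every monomial of $s$ is a multiple of one of finitely many of them. Rescaling the coordinates with these weights gives a holomorphic family of functions $s_\tau$, where $s_0$ is a nonzero constant times $w^\beta z^\alpha$.

At the point $w=(1,\dots,1)$, $z=0$, the function $s_0$ has log canonical threshold at least $1/(\gamma kd_k)$. For small $\tau\ne0$, the threshold of $s_\tau$ at this point is the threshold of $s$ at a point of $P$. By semicontinuity [6], the threshold of $s$ at a general point of $P$ is at least $1/(\gamma kd_k)$.

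The center of $v$ contains $P$. Hence
$$\sum_\nu v(s_\nu)=v(s)\le\gamma\, kd_k\,A(v).$$
Letting $k\to\infty$ gives $S(v)\le\gamma A(v)<A(v)$. ∎

## 6. Proof of Theorem 1: conclusion.

Suppose that $X$ is not K-polystable, and let $G$ be the group of Section 3. By (0.1) and (4.1), there is a $G$-invariant divisorial valuation $v$ with $S(v)\ge A(v)$ whose center contains a component $P$ of the fixed locus of a nontrivial element of $G$. This contradicts (5.1). So $X$ is K-polystable. Its automorphism group is finite by (1.2), and therefore $X$ is K-stable. ∎

Theorem 2 is the case $g=0$, $m=2r+3$, by [4].

## Appendix: Lifting symbols across a locus of codimension two.

If $2g+m$ is $5$ or $6$, the complement of $T^*X^s$ in $\mathfrak M$ may have codimension two, and $H^1(T^*X^s,\mathcal A)$ need not vanish. We avoid this group by extending the sheaf of differential operators itself over $\mathfrak M$. The tool is the standard construction of quantum Hamiltonian reduction, for which see [3, §3].

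**Proposition A.1.** *Let $\mathcal A$ be a line bundle on $\mathfrak M$ with $H^1(\mathfrak M,\mathcal A)=0$, whose restriction to $T^*X^s$ is the pullback of a line bundle $\mathcal A_0$ on $X^s$. Then, for all $k$ and $j$, every section of $\operatorname{Sym}^jT_X\otimes\mathcal A_0$ on $X^s$ is the symbol of a differential operator $L^k\to L^k\otimes\mathcal A_0$ of order at most $j$.*

*Proof.* The parabolic bundles underlying the points of $\mathfrak M$ form a bounded family. The usual Quot scheme construction therefore gives a smooth variety $R$, with an action of a projective linear group $\Gamma$, whose orbits parametrize an open family of parabolic bundles containing all of them.

Let $\mu$ be the moment map of $T^*R$. The fiber of $\mu^{-1}(0)$ over a point of $R$ is the space of Higgs fields on the corresponding bundle. The stable pairs form an open subset $\mathcal U\subset\mu^{-1}(0)$, and $\mathcal U\to\mathfrak M$ is a principal $\Gamma$-bundle. Since the action on $\mathcal U$ is free, the components of $\mu$ form a regular sequence along $\mathcal U$.

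The pullbacks of $L$ and $\mathcal A_0$ to the stable locus $R^s$ extend to $\Gamma$-linearized line bundles on $R$, which we denote by the same letters. The pullback of $\mathcal A_0$ to $\mathcal U$ descends to $\mathcal A$, because this holds outside a set of codimension at least two by (1.1). In particular $\mathcal A$ is equivariant for the scaling action of $\mathbb C^*$ on Higgs fields.

Let $\mathcal D_{\le i}$ be the sheaf of differential operators $L^k\to L^k\otimes\mathcal A_0$ of order at most $i$ on $R$. Consider the graded Rees module $\bigoplus_i\mathcal D_{\le i}\hbar^i$, modulo $\hbar^{j+1}$ times itself. Locally on $R$ it is free of rank one over a nilpotent extension of the ring of functions on $T^*R$. By Ore localization it defines a graded sheaf $\mathcal Q$ on the conical open subsets of $T^*R$. The $\hbar$-adic filtration of $\mathcal Q$ has $j+1$ graded pieces, each of which is the pullback of $\mathcal A_0$.

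The Lie algebra of $\Gamma$ acts on $L^k$ by first order operators, whose symbols are the components of $\mu$. Since these form a regular sequence, the quotient $\mathcal Q/\mathcal Q\cdot\hbar\operatorname{Lie}\Gamma$ is flat over $\mathbb C[\hbar]/(\hbar^{j+1})$ along $\mathcal U$. Its graded pieces there are the pullbacks of $\mathcal A_0$ to $\mathcal U$.

Push this quotient forward to $\mathfrak M$ and take $\Gamma$-invariants. Both operations are exact here, since $\mathcal U\to\mathfrak M$ is affine and $\Gamma$ is reductive. We obtain a graded sheaf $\overline{\mathcal Q}$ on $\mathfrak M$ which is a successive extension of $j+1$ copies of $\mathcal A$, with $\overline{\mathcal Q}/\hbar\overline{\mathcal Q}=\mathcal A$.

The variety $\mathfrak M$ is covered by conical affine open sets, so these compute the cohomology of $\mathcal A$. As $H^1(\mathfrak M,\mathcal A)=0$, the map
$$H^0(\mathfrak M,\overline{\mathcal Q})\to H^0(\mathfrak M,\mathcal A)$$
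is surjective, and it preserves the grading.

Since $R^s\to X^s$ is a principal $\Gamma$-bundle, the restriction of $\overline{\mathcal Q}$ to $T^*X^s$ is the sheaf defined by the truncated Rees module of differential operators on $X^s$. Its sections of weight $j$ over $T^*X^s$ are exactly the operators $L^k\to L^k\otimes\mathcal A_0$ of order at most $j$, and reduction modulo $\hbar$ is the symbol map.

Finally, a section of $\operatorname{Sym}^jT_X\otimes\mathcal A_0$ is a section of $\mathcal A$ of weight $j$ on $T^*X^s$. It extends to $\mathfrak M$ by (1.1). Lift it to a section of $\overline{\mathcal Q}$ of weight $j$, and restrict this lift to $T^*X^s$. ∎

## References

[1] H. Blum and M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

[2] H. Boden and K. Yokogawa, *Moduli spaces of parabolic Higgs bundles and parabolic K(D) pairs over smooth curves I*, Internat. J. Math. 7 (1996).

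[3] T. Braden, N. Proudfoot and B. Webster, *Quantizations of conical symplectic resolutions I: local and global structure*, Astérisque 384 (2016).

[4] C. Casagrande, *Rank 2 quasiparabolic vector bundles on $\mathbb P^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics*, Math. Z. 280 (2015).

[5] I. Cheltsov and J. Ross, *K-stability of moduli spaces of rank-two bundles over curves*, arXiv:2612.49442.

[6] J.-P. Demailly and J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. 34 (2001).

[7] L. Ein, R. Lazarsfeld and M. Nakamaye, *Zero-estimates, intersection theory, and a theorem of Demailly*, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

[8] R. Friedman, *Vector bundles and SO(3)-invariants for elliptic surfaces III: The case of odd fiber degree*, arXiv:alg-geom/9308004.

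[9] Y. Liu, C. Xu and Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).

[10] M. Logares and J. Martens, *Moduli of parabolic Higgs bundles and Atiyah algebroids*, J. Reine Angew. Math. 649 (2010).

[11] V. B. Mehta and C. S. Seshadri, *Moduli of vector bundles on curves with parabolic structures*, Math. Ann. 248 (1980).

[12] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. 4 (1971); *Prym varieties I*, in: Contributions to analysis, Academic Press, 1974.

[13] M. S. Narasimhan and T. R. Ramadas, *Factorisation of generalised theta functions I*, Invent. Math. 114 (1993).

[14] M. S. Narasimhan and S. Ramanan, *Generalised Prym varieties as fixed points*, J. Indian Math. Soc. 39 (1975).

[15] K. Yokogawa, *Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves*, J. Math. Kyoto Univ. 33 (1993).

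[16] Z. Zhuang, *Equivariant K-stability and optimal destabilization*, Invent. Math. 226 (2021).
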